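\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CK}{CK}

\begin{document}

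\title[The Connes--Kasparov Isomorphism for Schwartz Algebras]{The Connes--Kasparov Isomorphism for Harish-Chandra's Schwartz Algebra in Bivariant K-Theory and Cyclic Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real reductive group. We construct a continuous embedding of the Schwartz algebra of the Cartan motion group of $G$ into Harish-Chandra's Schwartz algebra of $G$, and prove that it is invertible in Cuntz's bivariant $K$-theory. It induces the Connes--Kasparov map in $K$-theory, and isomorphisms in periodic cyclic homology and cohomology. The embedding reparametrizes the principal series, and we show that some reparametrization is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of real points of a connected reductive algebraic group over $\R$; we shall call it a \emph{real reductive group}. Let $K$ be a maximal compact subgroup, $\lie g=\lie k\oplus\fs$ the Cartan decomposition, and $G_0=K\ltimes\fs$ the Cartan motion group. The contraction of $G$ onto $G_0$ gives the \emph{Connes--Kasparov map}
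\[
\CK\colon K_*(C^*(G_0))\longrightarrow K_*(C^*_r(G))
\]
\cite{BCH94,Con94}. It is known to be an isomorphism \cite{Was87,Laf02,Hig08,Afg19}.

Numerical invariants are extracted from $K$-theory by means of cyclic cocycles, such as orbital integrals and the higher orbital integrals of Song and Tang \cite{ST}. Their natural domain is Harish-Chandra's Schwartz algebra $\cC(G)$. The Schwartz algebra $\cS(G_0)$ is far more elementary, being the crossed product of a Euclidean Schwartz algebra by a compact group. This raises the problem that we shall solve here: does the Connes--Kasparov isomorphism hold for the Schwartz algebras themselves, in a form that transports cyclic cocycles along with $K$-theory classes?

Here is what is known. Higson and Rom\'an \cite{HR20}, for complex groups, and Clare, Higson and Rom\'an \cite{CHR}, in general, constructed a \emph{Mackey embedding} of $C^*(G_0)$ into $C^*_r(G)$, and it induces $\CK$. In periodic cyclic homology, Gastaldi \cite{Gas}, building on work of Nistor, has proved an analogue of Dirac induction for smooth crossed products. Gaudillot-Estrada \cite{GE} has shown that the Hecke algebras of $G$ and $G_0$ have the same periodic cyclic homology once they are cut down to $K$-types of bounded length. For $\cC(G)$, Wassermann \cite{Was87,Was88} outlined a calculation of cyclic cohomology, component by component in the tempered dual. Rom\'an, Song and Tang \cite{RST} found the limits of higher orbital integrals under the contraction, and proposed computing index pairings for $G$ on the motion group. To our knowledge there has been no homomorphism relating the two Schwartz algebras, and no bivariant equivalence between them.

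Our main result provides both. The bivariant theory in question is Cuntz's $kk$ \cite{Cun97}, which is universal among diffotopy invariant, half-exact and stable functors on locally multiplicatively convex algebras.

\begin{theorem*}
Let $G$ be a real reductive group. There is a continuous injective $*$-homomorphism
\[
\alpha\colon \cS(G_0)\longrightarrow\cC(G)
\]
that commutes with left and right translations by $K$ and is invertible in $kk$. It extends to an embedding of $C^*$-algebras that induces the Connes--Kasparov map.
\end{theorem*}

See Theorems~\ref{thm-embedding}, \ref{thm-ck} and \ref{thm-main}. It follows that $\alpha$ is an isomorphism in periodic cyclic homology and cohomology, and that every index pairing on $\cC(G)$ is equal to one on $\cS(G_0)$; see Corollary~\ref{cor-hp}.

The first difficulty is visible for $G=SL(2,\R)$. Compress both Schwartz algebras to the $K$-types of weights $0$ and $2$, and set aside the discrete series. For $G_0$ we obtain the $2{\times}2$ matrices of Schwartz functions of $\nu\in\R$ whose diagonal entries are even and whose off-diagonal entries are odd. For $G$, after a change of basis depending on $\nu$, we obtain the matrices all of whose entries are even. The substitution $F(\nu)\mapsto F(|\nu|)$ maps the first $C^*$-completion into the second, but it destroys smoothness. This failure is general.

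\begin{theorem*}
Suppose that $\lie g$ has a noncompact simple ideal. A morphism $C^*(G_0)\to C^*_r(G)$ that preserves the continuous parameter of the spherical principal series cannot map $C_c^\infty(G_0)$ into $\cC(G)$.
\end{theorem*}

See Theorem~\ref{thm-obstruction} for the precise statement, which applies to the embedding of \cite{HR20}. In the example, the remedy is to use $F(\psi(|\nu|))$, where $\psi$ is a homeomorphism that vanishes to infinite order at $0$. In Section~\ref{sec-scaling} we shall construct such a $\psi$ for every root system, together with the required change of basis.

The second difficulty is that an equivalence of Schwartz algebras needs estimates that are uniform over infinitely many components of the tempered dual, and these are invisible in $K$-theory. We shall filter both algebras by the faces of a Weyl chamber, as Bradd, Higson and Yuncken \cite{BHY} do for the $C^*$-algebras. As in their work, this reduces the problem to the invertibility of Vogan's matrix of $K$-multiplicities. But now the inverse must have polynomial growth, and it must act on $kk$-groups. These points are dealt with in Section~\ref{sec-branching}.

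The technique of reparametrizing the tempered dual to obtain homomorphisms is due to Solleveld \cite{Sol12} for affine Hecke algebras and to Higson and Rom\'an \cite{HR20} for Lie groups. We make no claim about Hochschild homology, which is not diffotopy invariant, and we do not compute the pullbacks of individual cocycles.

\section{Structure of the Schwartz Algebras}

\subsection{Notation}
Fix an invariant form on $\lie g$ that is positive on $\fs$ and negative on $\lie k$, and use it to identify subspaces of $\fs$ with their duals. Let $\fa\subseteq\fs$ be maximal abelian, with restricted roots $\Sigma$, positive roots $\Sigma^+$, simple roots $S$ and Weyl group $W=N_K(\fa)/Z_K(\fa)$.

For $\nu\in\fa$, let $L_\nu$, $K_\nu$ and $\fs_\nu$ be the centralizers of $\nu$ in $G$, $K$ and $\fs$. Let $\fa_\nu\subseteq\fa$ be the intersection of the kernels of the roots that vanish at $\nu$. This is the fixed space of the isotropy group $W_\nu$, and it is centralized by $L_\nu$. Let $p_\nu\colon\fs\to\fa_\nu$ be the orthogonal projection.

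By a \emph{Levi subgroup} we shall mean one of the finitely many groups $L=L_\nu$. We write $\fa_L=\fa_\nu$, $K_L=K_\nu$ and $L=M_L\exp(\fa_L)$. The set of parabolic subgroups with Levi factor $L$ is $\cP(L)$. Each $P\in\cP(L)$ determines a closed chamber in $\fa_L$, and these chambers cover $\fa_L$. If $\nu$ is in the chamber of $P$, then $P\subseteq Q_\nu$, where $Q_\nu\in\cP(L_\nu)$ is defined by the roots that are nonnegative at $\nu$.

Let $\Delta$ be $1$ plus the positive Casimir operator of $K$. Given a Hilbert space $H$ on which $\Delta$ acts with compact resolvent, put
\[
\cK(H)=\{\,T: \|T\|_n:=\|\Delta^nT\Delta^n\|<\infty\ \ \forall n\,\}.
\]
We write $F\equiv_\nu F'$ if two smooth maps have the same Taylor series at $\nu$. Finally, we record an elementary fact.

\begin{lemma}\label{lem-glue}
Suppose that a continuous map from a Euclidean space to a Fr\'echet space is $C^1$ outside a proper algebraic subset, and that its derivative extends continuously. Then the map is $C^1$.
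\end{lemma}

\begin{proof}
A segment with an endpoint outside the subset meets it in finitely many points. So the fundamental theorem of calculus holds on such segments, and by continuity on all segments.
\end{proof}

\subsection{Real reductive groups}
Let $P\in\cP(L)$, let $\sigma$ be a discrete series representation of $M_L$ on $V_\sigma$, and let $\nu\in\fa_L$. We realize $\pi_{P,\sigma,\nu}=\Ind_P^G\sigma\otimes e^{i\nu}$ on
\[
H_\sigma=\bigl(L^2(K)\otimes V_\sigma\bigr)^{K_L},
\]
where $K_L$ acts on $L^2(K)$ by right translation. The Casimir eigenvalue of $\sigma$ is at most that of any of its $K_L$-types, and its infinitesimal character $\Lambda_\sigma$ is real. So there is a constant $C$, independent of $\sigma$, with
\begin{equation}\label{eq-casimir}
|\Lambda_\sigma|^2\le C\Delta\quad\text{on } H_\sigma .
\end{equation}
Right translation by $n\in N_K(\fa)$ gives a unitary $c(n)\colon H_\sigma\to H_{n\sigma}$ that intertwines $\pi_{P,\sigma,\nu}$ with $\pi_{nP,n\sigma,n\nu}$. We identify equivalent discrete series, so that $c(n)$ is defined up to a scalar.

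We shall use the following properties of normalized intertwining operators. For (i)--(iii) see \cite[Thm.~2.1]{Art89}. For (iv) see \cite[Sec.~2.4]{BP20} and \cite[Sec.~2]{Art94}; the estimate there includes a power of $1+|\Lambda_\sigma|$, which we have absorbed using \eqref{eq-casimir}.

\begin{theorem}\label{thm-R}
For $P,P'\in\cP(L)$ and $\nu\in\fa_L$ there are unitaries $R_{P'|P}(\sigma,\nu)$ on $H_\sigma$ with the following properties.
\begin{enumerate}[\rm (i)]
\item They intertwine $\pi_{P,\sigma,\nu}$ with $\pi_{P',\sigma,\nu}$, and they are smooth in $\nu$ on each eigenspace of $\Delta$.
\item $R_{P''|P'}R_{P'|P}=R_{P''|P}$, and $\Ad c(n)\,R_{P'|P}(\sigma,\nu)=R_{nP'|nP}(n\sigma,n\nu)$.
\item If $P$ and $P'$ lie in a parabolic subgroup with Levi factor $L'\supseteq L$, then $R_{P'|P}(\sigma,\nu)$ is induced, from $K_{L'}$ to $K$, from the corresponding operator for $L'$. It is unchanged when $\nu$ is translated by $\fa_{L'}$.
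\item For each multi-index $a$ there are $C$ and $r$, independent of $\sigma$, such that $\partial^a_\nu R_{P'|P}(\sigma,\nu)$ has norm at most $C\lambda^r(1+|\nu|)^r$ on the $\lambda$-eigenspace of $\Delta$. \qed
\end{enumerate}
\end{theorem}

We shall abbreviate $R_{P'|P}(\sigma,0)$ to $R^0_{P'|P}$. Harish-Chandra's commuting algebra theorem and Langlands' disjointness theorem \cite[Ch.~XIV]{Kna86} give:

\begin{theorem}\label{thm-commuting}
The intertwiners from $\pi_{P,\sigma,0}$ to $\pi_{P',\sigma',0}$ are spanned by the operators $R^0_{P'|nP}\,c(n)$ for which $n$ carries $(L,\sigma)$ to $(L',\sigma')$. \qed
\end{theorem}

\begin{definition}
A \emph{Schwartz family} is a collection $F$ of smooth functions $F_{P,\sigma}\colon\fa_L\to\cK(H_\sigma)$, one for each pair $(P,\sigma)$, such that all the seminorms
\[
\sup\nolimits_{P,\sigma,\nu}\;(1+|\nu|)^n\|\partial^aF_{P,\sigma}(\nu)\|_n
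\]
are finite. The group $W$ acts on families by $(nF)_{nP,n\sigma}(n\nu)=\Ad c(n)\,F_{P,\sigma}(\nu)$.
\end{definition}

\begin{theorem}[Arthur \cite{Art75}; see also {\cite[Thm.~2.6.1]{BP20}}]\label{thm-arthur}
The Fourier transform $F_{P,\sigma}(\nu)=\pi_{P,\sigma,\nu}(f)$ is an isomorphism of Fr\'echet $*$-algebras from $\cC(G)$ onto the $W$-invariant Schwartz families for which
\begin{equation}\label{eq-R}
F_{P',\sigma}(\nu)=\Ad R_{P'|P}(\sigma,\nu)\,F_{P,\sigma}(\nu)\qquad(P,P'\in\cP(L)).
\end{equation}
\end{theorem}

Likewise, $C^*_r(G)$ consists of the continuous families of compact operators that have the same symmetries and vanish at infinity in $(\sigma,\nu)$ \cite{CCH16}.

\subsection{The motion group}
For $\nu\in\fs$, let $\pi_\nu$ be the representation of $G_0$ on $L^2(K)$ in which $K$ acts by left translation and $X\in\fs$ acts as multiplication by $e^{i\langle k\nu,X\rangle}$. Put
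\[
E=\cK(L^2(K))\cong C^\infty(K\times K),
\]
with $K$ acting through conjugation by right translations. The operator $\pi_\nu(f)$ has kernel $\int_\fs f(xy^{-1},X)e^{i\langle y\nu,X\rangle}\,dX$. So by Euclidean Fourier inversion, $f\mapsto\{\pi_\nu(f)\}$ is an isomorphism
\[
\cS(G_0)\stackrel\cong\longrightarrow\cS(\fs,E)^K .
\]
We need to describe this algebra using functions on $\fa$.

\begin{definition}
Let $D$ be a smooth Fr\'echet representation of $K$. An $N_K(\fa)$-equivariant function $F\in\cS(\fa,D)$ is \emph{regular} if for every $\nu\in\fa$ there is a smooth $K_\nu$-equivariant $D$-valued function $\Phi$, defined near $\nu$ in $\fs_\nu$, with $F\equiv_\nu\Phi|_\fa$.
\end{definition}

The following is a variant of the smooth Chevalley theorem \cite{Dad82}.

\begin{lemma}\label{lem-chevalley}
Restriction to $\fa$ is a topological isomorphism from $\cS(\fs,D)^K$ onto the subspace of regular functions in $\cS(\fa,D)$.
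\end{lemma}

\begin{proof}
Restriction is continuous and injective, and its values are regular. Conversely, let $F$ be regular. Then $F(\nu)$ is $K_\nu$-fixed, so $\widetilde F(k\nu)=kF(\nu)$ defines a continuous function on $\fs$. It is smooth on the regular elements of $\fs$.

Let $X$ be in the root space of $\gamma\in\Sigma$, and put $Y=X-\theta X$ and $Z=X+\theta X$, where $\theta$ is the Cartan involution. Then $[Z,\nu]=-\gamma(\nu)Y$. So at a regular element $\nu\in\fa$ the derivative of $\widetilde F$ is given by
\begin{equation}\label{eq-derivative}
d\widetilde F(\nu)|_\fa=dF(\nu),\qquad d\widetilde F(\nu)Y=-\gamma(\nu)^{-1}Z\cdot F(\nu).
\end{equation}
The function $Z\cdot F$ vanishes on $\ker\gamma$, since $Z\in\lie k_\nu$ there. Therefore \eqref{eq-derivative} defines an equivariant $F'\in\cS(\fa,\Hom(\fs,D))$, which depends continuously on $F$.

We claim that $F'$ is regular. The space $\fs_\nu$ is normal to the orbit $K\nu$. So by the slice theorem, the function $\Phi$ in the definition extends smoothly and $K$-equivariantly to a neighborhood of the orbit. Its derivative obeys \eqref{eq-derivative} too. Since multiplication by $\gamma$ is injective on Taylor series, $F'\equiv_\nu d\Phi|_\fa$, which proves the claim.

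By Lemma~\ref{lem-glue}, $\widetilde F$ is $C^1$, with derivative $\widetilde{F'}$. Iterating, we find that $\widetilde F$ is smooth, and that each of its Schwartz seminorms is bounded by a seminorm of $F$.
\end{proof}

From now on we identify $\cS(G_0)$ with the algebra $\cA$ of regular functions $\fa\to E$. Its completion $C^*(G_0)$ consists of the $N_K(\fa)$-equivariant $C_0$-functions $F$ from $\fa$ to the compact operators on $L^2(K)$ such that each $F(\nu)$ is $K_\nu$-fixed.

\section{Scaling and Flattening}\label{sec-scaling}

\subsection{Making the intertwining operators constant}
Condition \eqref{eq-R} is not preserved by changes of the variable $\nu$. Our first task is to replace it by a condition that is.

\begin{definition}
We shall denote by $\cB$ the algebra of $W$-invariant Schwartz families for which
\begin{equation}\label{eq-R0}
F_{P',\sigma}(\nu)=\Ad R^0_{P'|P}\,F_{P,\sigma}(\nu)\qquad(P,P'\in\cP(L)).
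\end{equation}
\end{definition}

\begin{theorem}\label{thm-gauge}
There are $K$-equivariant unitaries $U_{P,\sigma}(\nu)$ on $H_\sigma$, with $U_{P,\sigma}(0)=1$ and
\begin{equation}\label{eq-gauge}
R_{P'|P}(\sigma,\nu)\,U_{P,\sigma}(\nu)=U_{P',\sigma}(\nu)\,R^0_{P'|P},
\end{equation}
such that $\Ad U\colon\cB\to\cC(G)$ is an isomorphism of Fr\'echet $*$-algebras.
\end{theorem}

\begin{proof}
Fix $\sigma$, and work on a single eigenspace of $\Delta$, with eigenvalue $\lambda$. It is finite-dimensional. Define a skew-adjoint one-form on $\fa_L$ by
\[
\omega_P=\frac1{|\cP(L)|}\sum_{Q\in\cP(L)}R_{Q|P}^{-1}\,dR_{Q|P}.
\]
Let $u_P(t,\nu)$ be the unitary solution of
\[
\partial_tu_P=-\omega_P|_{t\nu}(\nu)\,u_P,\qquad u_P(0,\nu)=1,
\]
and put $U_{P,\sigma}(\nu)=u_P(1,\nu)$. With $R=R_{P'|P}$, Theorem~\ref{thm-R}(ii) gives
\[
\omega_P=R^{-1}\omega_{P'}R+R^{-1}dR.
\]
So $R(t\nu)u_P(t,\nu)$ and $u_{P'}(t,\nu)R(0)$ solve the same initial value problem, which proves \eqref{eq-gauge}. The family $U$ is $W$-invariant, again by (ii).

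Differentiate the equation for $u_P$ with respect to $\nu$. Each $\partial^a_\nu u_P$ with $a\ne0$ has initial value $0$, and it solves the same equation with a source term that involves only derivatives of the coefficient and lower derivatives of $u_P$. The propagator is unitary. So Duhamel's formula, Theorem~\ref{thm-R}(iv) and induction on $|a|$ bound $\partial^aU_{P,\sigma}(\nu)$ by $C\lambda^r(1+|\nu|)^r$, with $C$ and $r$ independent of $\sigma$. Hence $\Ad U$ and its inverse are continuous on Schwartz families. By \eqref{eq-gauge} they exchange \eqref{eq-R0} and \eqref{eq-R}.
\end{proof}

In particular the dilations of $\fa$ act on $\cC(G)$ by automorphisms. These are smooth counterparts of the scaling automorphisms of $C^*_r(G)$ in \cite{HR20,CHR}.

\subsection{A flattening map}

\begin{definition}
A smooth map $F$ on $\fa$, or on one of the subspaces $\fa_L$, is \emph{flat} if $F\equiv_\nu F\circ p_\nu$ for every $\nu$ in its domain.
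\end{definition}

If $\xi\in\fa_\nu$, then $p_\xi p_\nu=p_\xi$. So a flat map satisfies
\begin{equation}\label{eq-flat}
F\equiv_\xi F\circ p_\nu\qquad\text{for every }\xi\in\fa_\nu .
\end{equation}

\begin{lemma}\label{lem-psi}
There is a smooth, flat, $W$-equivariant homeomorphism $\psi\colon\fa\to\fa$ such that $\psi-\mathrm{id}$ and all its derivatives are bounded.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Minkowski sum of the segments $[-\gamma,\gamma]$ for $\gamma\in\Sigma^+$. Let $\mathrm{pr}$ be the nearest-point projection onto $\Pi$, and let $q=\mathrm{id}-\mathrm{pr}$. The map $q$ is $W$-equivariant. It is monotone, meaning that $\langle q(x)-q(y),x-y\rangle\ge0$, because $\mathrm{pr}$ is $1$-Lipschitz.

Fix $\gamma\in\Sigma^+$ and write $\Pi=\Pi'+[-\gamma,\gamma]$, where $\Pi'$ is the sum of the other segments. It is invariant under the reflection $s_\gamma$. Let $\nu\in\ker\gamma$. Then $y=\mathrm{pr}(\nu)$ is fixed by $s_\gamma$, and averaging over $s_\gamma$ shows that $y\in\Pi'$. So $y+t\gamma\in\Pi$ for $|t|\le1$. Moreover, for all $z\in\Pi$,
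\[
\langle\nu-y,\,z-(y+t\gamma)\rangle=\langle\nu-y,\,z-y\rangle\le0 .
\]
Hence $\mathrm{pr}(\nu+t\gamma)=y+t\gamma$, and so $q(\nu+t\gamma)=q(\nu)$ for $|t|\le1$.

Let $q_1$ be the convolution of $q$ with a smooth radial probability density of small support. It is smooth, equivariant and monotone. The difference $q_1-\mathrm{id}$ is bounded along with all its derivatives, and $\partial_\gamma q_1=0$ near $\ker\gamma$. Put
\[
\psi(\nu)=\sum_{n\ge1}2^{-n}\,n^{-1}q_1(n\nu).
\]
The resulting series for $\psi-\mathrm{id}$ converges uniformly along with all its derivatives. So $\partial_\gamma\psi$ vanishes to infinite order on $\ker\gamma$. The roots that vanish at $\nu$ span the orthogonal complement of $\fa_\nu$ in $\fa$, and therefore $\psi$ is flat.

If $\psi(x)=\psi(y)$, then monotonicity forces $\langle q_1(nx)-q_1(ny),x-y\rangle=0$ for all $n$. Dividing by $n$ and letting $n\to\infty$, we get $x=y$. So $\psi$ is injective and proper, and by invariance of domain it is a homeomorphism.
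\end{proof}

\subsection{The flat subalgebras}
Let $\cA^\flat\subseteq\cA$ and $\cB^\flat\subseteq\cB$ be the closed $*$-subalgebras of flat functions and of families of flat functions. Note that any flat, $N_K(\fa)$-equivariant $F\in\cS(\fa,E)$ with $F(\nu)\in E^{K_\nu}$ for all $\nu$ belongs to $\cA^\flat$: to check regularity, take $\Phi=F\circ p_\nu$.

Recall that a \emph{diffotopy} is a continuous homomorphism $A\to C^\infty([0,1],B)$.

\begin{lemma}\label{lem-diffotopy}
Composition with $\psi$ defines homomorphisms $\psi^*\colon\cA\to\cA^\flat$ and $\psi^*\colon\cB\to\cB^\flat$. They are inverse to the inclusions up to diffotopy.
\end{lemma}

\begin{proof}
Let $\psi_s=(1-s)\,\mathrm{id}+s\psi$ for $s\in[0,1]$. Being equivariant, $\psi_s$ preserves every $\fa_\nu$. Composition with $\psi_s$ preserves the Schwartz estimates and is smooth in $s$. It preserves $W$-invariance and \eqref{eq-R0}, and hence it preserves $\cB$. It also preserves $\cA$: to check the regularity of $F\circ\psi_s$ at $\nu$, take
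\[
\Phi(Y)=\widetilde F\bigl((1-s)Y+s\psi(p_\nu Y)\bigr).
\]
The function $F\circ\psi$ is always flat, because $\psi$ is. It remains to show that $F\circ\psi_s$ is flat when $F$ is. We have $p_\nu\psi_s\equiv_\nu\psi_sp_\nu$. So by \eqref{eq-flat} at the point $\xi=\psi_s(\nu)$,
\[
F\circ\psi_s\equiv_\nu F\circ p_\nu\circ\psi_s\equiv_\nu F\circ\psi_s\circ p_\nu .\qedhere
\]
\end{proof}

\section{The Embedding}

\subsection{Construction of the embedding}
If $T\in E^{K_L}$, then $T\otimes1$ restricts to an operator $T^\sigma$ on $H_\sigma$, with $\|T^\sigma\|_n\le\|T\|_n$. For $F\in\cA^\flat$ we define
\begin{equation}\label{eq-beta}
\beta(F)_{P,\sigma}(\nu)=\Ad R^0_{P|P'}\;F(\nu)^\sigma ,
\end{equation}
where $P'\in\cP(L)$ is chosen so that its closed chamber contains $\nu$.

\begin{lemma}\label{lem-beta}
Formula \eqref{eq-beta} defines a continuous $*$-homomorphism $\beta\colon\cA^\flat\to\cB^\flat$, which is isometric for the $C^*$-norms.
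\end{lemma}

\begin{proof}
For fixed $P'$, the right-hand side of \eqref{eq-beta} is a Schwartz function $F_{P'}$ on all of $\fa_L$, and its seminorms are bounded by those of $F$. Suppose that $\nu$ lies in the chambers of both $P'$ and $P''$. Then $P',P''\subseteq Q_\nu$. By Theorem~\ref{thm-R}(iii), $R^0_{P''|P'}$ is induced from a $K_\nu$-equivariant operator, so it commutes with $T^\sigma$ for every $T\in E^{K_\nu}$. In particular it commutes with $F(p_\nu\xi)^\sigma$ for every $\xi\in\fa_L$. Therefore
\[
F_{P'}\equiv_\nu F_{P'}\circ p_\nu=F_{P''}\circ p_\nu\equiv_\nu F_{P''}.
\]
So $\beta(F)_{P,\sigma}$ is well defined, it is smooth by repeated use of Lemma~\ref{lem-glue}, and it is flat. The estimates are uniform in $\sigma$.

Condition \eqref{eq-R0} and $W$-invariance follow from Theorem~\ref{thm-R}(ii) and the identity $\Ad c(n)\,F(\nu)^\sigma=F(n\nu)^{n\sigma}$. Clearly $\beta$ is a $*$-homomorphism. When $L$ is minimal, $L^2(K)=\bigoplus_\sigma H_\sigma\otimes V_\sigma^*$ and $T=\bigoplus_\sigma T^\sigma\otimes1$, so $\beta$ is isometric.
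\end{proof}

\begin{theorem}\label{thm-embedding}
The composition
\[
\alpha\colon\ \cS(G_0)=\cA\xrightarrow{\ \psi^*\ }\cA^\flat\xrightarrow{\ \beta\ }\cB^\flat\subseteq\cB\xrightarrow{\ \Ad U\ }\cC(G)
\]
is a continuous $*$-homomorphism that commutes with left and right translations by $K$. It extends to an embedding $C^*(G_0)\to C^*_r(G)$.
\end{theorem}

\begin{proof}
Each factor is a continuous $*$-homomorphism that commutes with left and right multiplication by $K$. Each is isometric for the $C^*$-norms; for $\psi^*$ this is because $\psi$ is onto.
\end{proof}

\subsection{The need for a reparametrization}
Let $P_0$ be the minimal parabolic subgroup determined by $\Sigma^+$.

\begin{theorem}\label{thm-obstruction}
Assume that $\Sigma\neq\emptyset$. Let $\alpha'\colon C^*(G_0)\to C^*_r(G)$ be a morphism such that
\[
\pi_{P_0,1,\nu}\circ\alpha'\cong\Ind_{Z_K(\fa)\ltimes\fs}^{G_0}1\otimes e^{i\nu}
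\]
for all $\nu$ in the open positive chamber. Then $\alpha'$ does not map $C_c^\infty(G_0)$ into $\cC(G)$.
\end{theorem}

The hypothesis holds for the embedding of Higson and Rom\'an, by \cite[Sec.~6.1]{HR20}.

\begin{proof}
Fix $\nu$ in the open chamber and in the span of the roots. Choose $g\in C_c^\infty(\fs)$ with $\widehat g(0)=0$ and $\partial_\nu\widehat g(0)\ne0$, and put $f(k,X)=g(X)$. By hypothesis, as $t\downarrow0$,
\[
\|\pi_{P_0,1,t\nu}(\alpha'(f))\|=\Bigl(\int_K|\widehat g(tk\nu)|^2\,dk\Bigr)^{1/2}\sim ct
\]
for some $c>0$. Suppose that $\alpha'(f)=\Ad U(F)$ with $F\in\cB$. Then $\|F_{P_0,1}(t\nu)\|\sim ct$, and in particular $F_{P_0,1}(0)=0$.

The representation $\pi_{P_0,1,0}$ is irreducible \cite{Kos69}, so its self-intertwiners $R^0_{P_0|nP_0}c(n)$ are scalars. Hence $F_{P_0,1}(w\xi)=F_{P_0,1}(\xi)$ for all $w\in W$ and $\xi\in\fa$. Since $\sum_ww\nu=0$, it follows that $\partial_\nu F_{P_0,1}(0)=0$. So $\|F_{P_0,1}(t\nu)\|=O(t^2)$, which is a contradiction.
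\end{proof}

\subsection{The Connes--Kasparov map}
Let $\mathbb G$ be the deformation to the normal cone of $K\subseteq G$, over $[0,1]$. Its fiber at $0$ is $G_0$. Its fiber at $t>0$ is $G$, with Haar measure $t^{-d}dg$, where $d=\dim\fs$. Let $C^*_r(\mathbb G)$ be the completion of $C_c^\infty(\mathbb G)$ in the supremum of the reduced norms on the fibers. Evaluation at $0$ is an isomorphism in $K$-theory, and by definition $\CK=(\mathrm{ev}_1)_*(\mathrm{ev}_0)_*^{-1}$. See \cite{Con94,Hig08}.

\begin{theorem}\label{thm-ck}
The embedding $\alpha\colon C^*(G_0)\to C^*_r(G)$ induces $\CK$.
\end{theorem}

\begin{proof}
Let $\overline\cB$ be the $C^*$-algebra of continuous $W$-invariant families that vanish at infinity and satisfy \eqref{eq-R0}. The maps $\beta\colon C^*(G_0)\to\overline\cB$ and $\Ad U\colon\overline\cB\cong C^*_r(G)$ are defined by the same formulas as before. For $F\in C^*_r(G)$ and $s\in[0,1]$, put
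\[
\kappa_s(F)_{P,\sigma}(\nu)=\Ad\bigl(R^0_{P|P'}\,U_{P',\sigma}(s\nu)^{-1}\bigr)\,F_{P',\sigma}(\nu),
\]
where $\nu$ lies in the chamber of $P'$. If it also lies in the chamber of $P''$, then $R_{P''|P'}(\sigma,s\nu)=R^0_{P''|P'}$ for all $s$, by Theorem~\ref{thm-R}(iii). So by \eqref{eq-R} and \eqref{eq-gauge}, the formula is independent of $P'$. It defines a homotopy of morphisms $C^*_r(G)\to\overline\cB$ from $\kappa_0$ to $\kappa_1=\Ad U^{-1}$.

For $f\in C_c^\infty(\mathbb G)$, define $\Phi_t(f)\in\overline\cB$ by
\[
\Phi_0(f)=\beta(f_0),\qquad\Phi_t(f)(\nu)=\kappa_0(t^{-d}f_t)(\nu/t)\quad(t>0).
\]
We claim that $\Phi_t(f)$ is norm-continuous in $t$. The calculation is that of \cite[Sec.~5.1]{HR20}, with one more variable. By density we may take $f$ to be left and right $K$-finite. By \eqref{eq-casimir}, only finitely many $\sigma$ then contribute, each through a finite-dimensional subspace of $H_\sigma$. So it suffices to consider the matrix coefficients
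\[
\langle\phi,\pi_{P,\sigma,\nu/t}(t^{-d}f_t)\phi'\rangle=\int_K\int_Gf_t(kg^{-1})\,\langle\phi(k),\phi'(g)\rangle\;t^{-d}dg\,dk
\]
for $K$-finite $\phi$ and $\phi'$, where $\phi'$ is extended to $G$ as a vector in the induced representation. Substitute
\[
g=k'\exp(tY)\exp(tX)\exp(tZ)\qquad(Y\in\lie m_L\cap\fs,\ X\in\fa_L,\ Z\in\lie n_P).
\]
Then $(k',Y,X,Z,t)$ are global coordinates on $\mathbb G$, in which $t^{-d}dg$ has a smooth density, and
\[
\phi'(g)=e^{-i\langle\nu,X\rangle}e^{-t\rho_P(X)}\sigma(\exp(-tY))\phi'(k').
\]
So the integrand is $e^{-i\langle\nu,X\rangle}$ times a continuous, compactly supported function of $(k,k',Y,X,Z,t)$. The integral is therefore continuous in $t\in[0,1]$, uniformly in $\nu$. Since $\nu$ is orthogonal to $Y$ and to the $\fs$-component of $Z$, its value at $t=0$ is $\langle\phi,\pi_\nu(f_0)^\sigma\phi'\rangle$. This proves the claim.

Thus $\Phi_t$ is a homotopy from $\beta\circ\mathrm{ev}_0$ to $\kappa_0\circ\mathrm{ev}_1$, and so $\Ad U\circ\beta$ induces $\CK$. Finally, $\psi^*$ is homotopic to the identity of $C^*(G_0)$ through the morphisms $\psi_s^*$.
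\end{proof}

\section{Branching Matrices}\label{sec-branching}

\subsection{Polynomial growth of the inverse}
For $\mu\in\widehat K$, let $\ell(\mu)=1+|\lambda_\mu+2\rho_K|$, where $\lambda_\mu$ is a highest weight. Both $\dim\mu$ and the number of $\mu'$ with $\ell(\mu')\le\ell(\mu)$ are bounded by a polynomial in $\ell(\mu)$.

An irreducible tempered representation is \emph{tempiric} if it has real infinitesimal character, or equivalently if it is a summand of some $\pi_{P,\sigma,0}$. Write $\mathcal T(G)$ for the set of these representations, and $m(\mu,X)$ for the multiplicity of $\mu$ in a Harish-Chandra module $X$. We shall use the following results of Vogan; see \cite[Thm.~1.2]{Vog07} for (i), and \cite{Vog07,AV21} for (ii).

\begin{theorem}\label{thm-vogan}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Each $\tau\in\mathcal T(G)$ has a unique $K$-type $\mu_\tau$ that minimizes $\ell$. It has multiplicity one, and $\tau\mapsto\mu_\tau$ is a bijection onto $\widehat K$.
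\item Each $\mu\in\widehat K$ is a finite integer combination of restrictions to $K$ of tempiric representations. \qed
\end{enumerate}
\end{theorem}

Put $\ell(\tau)=\ell(\mu_\tau)$. By (i), the matrix $m(\mu,\tau)$ is unitriangular. So it has an integer inverse $n(\tau,\mu)$, which vanishes unless $\ell(\mu)\le\ell(\tau)$. The combination in (ii) is unique, and it is $\mu=\sum_\tau n(\tau,\mu)\,\tau|_K$. Recall also that $m(\mu,X)\le\dim\mu$ for irreducible $X$, by the subrepresentation theorem.

\begin{lemma}\label{lem-bounded}
There is a constant $b$ such that the restriction to $K$ of any irreducible Harish-Chandra module is an integer combination of the restrictions of at most $b$ tempiric representations.
\end{lemma}

\begin{proof}
By the Langlands classification, the module is an integer combination of standard modules with the same infinitesimal character. The number of these is bounded independently of the infinitesimal character. Each has the same restriction to $K$ as a direct summand of some $\pi_{P,\sigma,0}$. By Theorem~\ref{thm-commuting}, $\pi_{P,\sigma,0}$ has at most $|W|$ irreducible summands.
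\end{proof}

\begin{lemma}\label{lem-generators}
There are a positive integer $e$ and a finite set $\Xi\subseteq R(K)$ such that for every $\mu\in\widehat K$,
\[
e\mu=\sum\nolimits_j\pm\,V_j|_K\cdot\xi_j ,
\]
where $\xi_j\in\Xi$, the $V_j$ are finite-dimensional representations of $G$, and $\sum_j\dim V_j$ is bounded by a fixed polynomial in $\ell(\mu)$.
\end{lemma}

\begin{proof}
Let $V$ be a faithful self-dual representation of $G$, of dimension $r$. For a closed subgroup $J\subseteq K$, let $i_J\colon R(J)\to R(K)$ be Segal's induction map \cite[Sec.~2]{Seg68}. It is $R(K)$-linear, and $i_J(1)=\sum(-1)^pH^p(K/J;\C)$.

The flag manifold of $V$ is a finite $K$-CW complex with abelian isotropy groups. The group $K$ acts trivially on its cohomology, since it acts through the connected group $U(V)$. Computing the equivariant Euler characteristic cell by cell, we get $r!=\sum\pm i_J(1)$, a finite sum in which each $J$ is abelian. Hence
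\[
r!\,\mu=\sum\pm\, i_J(\mu|_J).
\]
Fix $J$. The characters $\chi_1,\dots,\chi_r$ of $J$ on $V$ generate $\widehat J$ as a monoid. Word length in $\widehat J$ is bounded by a multiple of $1$ plus the norm of the differential. So $\mu|_J$ is a sum of $\dim\mu$ monomials $\prod\chi_i^{a_i}$ with $0\le a_i\le C\ell(\mu)$.

In $R(J)[[z]]$ we have $\prod_i(1-\chi_iz)=\sum(-z)^p\Lambda^pV$, with inverse $\sum z^p\,\mathrm{Sym}^pV$. The product of the first series with $(1-\chi_iz)^{-1}$ is a polynomial of degree less than $r$. Multiplying this polynomial by the second series gives
\[
\chi_i^a=\sum_{p+q<r}(-1)^p\,\Lambda^pV\cdot\mathrm{Sym}^{a-p-q}V\cdot\chi_i^q .
\]
The dimensions here grow polynomially in $a$. So we may take $e=r!$, and let $\Xi$ consist of the elements $i_J(\prod\chi_i^{q_i})$ with $0\le q_i<r$.
\end{proof}

\begin{theorem}\label{thm-inverse}
There are constants $C$ and $N$ such that $|n(\tau,\mu)|\le C\ell(\tau)^N$ for all $\tau$ and $\mu$.
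\end{theorem}

\begin{proof}
Fix $\tau$, and let $D$ be the largest dimension of a $K$-type $\mu'$ with $\ell(\mu')\le\ell(\tau)$. For a module $X$ of finite length, write $X|_K=\sum c_{\tau'}(X)\,\tau'|_K$, and put
\[
M(X)=\sum\nolimits_{\ell(\mu')\le\ell(\tau)}m(\mu',X).
\]
We claim that
\begin{equation}\label{eq-cbound}
|c_\tau(X)|\le(2+D)^b\,M(X).
\end{equation}
Both $c_\tau$ and $M$ are additive, so we may assume that $X$ is irreducible. By Lemma~\ref{lem-bounded}, at most $b$ of the coefficients are nonzero. List those with $\ell(\tau')\le\ell(\tau)$ as $c_1,c_2,\dots$, in order of increasing $\ell$. Unitriangularity gives $|c_j|\le M(X)+D\sum_{i<j}|c_i|$, and \eqref{eq-cbound} follows.

By Theorem~\ref{thm-vogan}(ii), each element of $\Xi$ is a fixed finite combination of tempiric representations. So Lemma~\ref{lem-generators} gives
\[
e\mu=\sum\nolimits_j\pm\,(V_j\otimes X_j)|_K,
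\]
with $X_j$ irreducible and $\sum\dim V_j$ polynomially bounded in $\ell(\mu)$. Each $V_j\otimes X_j$ has finite length, and
\[
m(\mu',V_j\otimes X_j)=\dim\Hom_K(\mu'\otimes V_j^*,X_j)\le\dim\mu'\cdot\dim V_j .
\]
By \eqref{eq-cbound}, $e\,n(\tau,\mu)=\sum\pm c_\tau(V_j\otimes X_j)$ is bounded by a polynomial in $\ell(\tau)$ and $\ell(\mu)$. Since it vanishes unless $\ell(\mu)\le\ell(\tau)$, the theorem follows.
\end{proof}

\subsection{Matrices and homology theories}
By a \emph{homology theory} we shall mean a functor $h$ from locally multiplicatively convex Fr\'echet algebras to $\mathbb Z$-graded abelian groups such that:
\begin{enumerate}[\rm (i)]
\item $h$ is invariant under diffotopies;
\item $h$ has natural long exact sequences for extensions with a continuous linear section;
\item $h$ inverts the corner inclusion $A\to A\widehat\otimes\cK$, where $\cK$ is the algebra of rapidly decreasing matrices.
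\end{enumerate}
Each functor $kk_*(D,\,\cdot\,)$ is an example \cite{Cun97}. If $h$ is a homology theory, then so is $h(D\widehat\otimes\,\cdot\,)$.

A \emph{weighted set} is a countable set $X$ with a function $\ell\colon X\to[1,\infty)$, some negative power of which is summable. A \emph{space over $X$} is a Hilbert space $H=\bigoplus_xH_x$ with a self-adjoint operator $\Delta\ge1$ that preserves the summands. We require that some negative power of $\Delta$ be of trace class, and that $\ell(x)\le C\Delta^N$ on $H_x$, for fixed $C$ and $N$. We write $\cK_X(H)$ for the algebra of block-diagonal operators in $\cK(H)$.

For example, $\ell^2(X)$ with $\Delta=\ell$ gives the algebra $s(X)$ of rapidly decreasing functions on $X$. If $\ell^2(\N)$ carries the operator $\mathrm{diag}(1,2,\dots)$, then $\cK_X(H\otimes\ell^2(\N))=\cK_X(H)\widehat\otimes\cK$.

A block-diagonal isometry $v\colon H\to H'$ is \emph{tame} if for every $p$ there is a $q$ for which $\Delta^pv\Delta^{-q}$ is bounded. In that case $\Ad v\colon\cK_X(H)\to\cK_X(H')$ is a continuous homomorphism. We call $H$ \emph{full} if there is a tame isometry $\ell^2(X)\to H$.

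\begin{lemma}\label{lem-morita}
There are maps $t_H\colon h(\cK_X(H))\to h(s(X))$ such that $t_{\ell^2(X)}=\mathrm{id}$ and $t_{H'}\circ h(\Ad v)=t_H$ for every tame isometry $v\colon H\to H'$. If $H$ is full, then $t_H$ is an isomorphism.
\end{lemma}

\begin{proof}
Any two tame isometries $v,v'\colon H\to H'$ induce the same map on $h$. Indeed, rotations in $H'\oplus H'$ connect both $(v,0)$ and $(v',0)$ to $(0,v')$, and the corner inclusion into $2{\times}2$ matrices is injective on $h$, by (iii).

Define $u\colon H\to\ell^2(X)\otimes\ell^2(\N)$ by sending the $i$th vector of an orthonormal eigenbasis of $H_x$, listed by increasing eigenvalue, to $\delta_x\otimes\delta_i$. If the eigenvalue is $\lambda$, then $i$ and $\ell(x)$ are polynomially bounded in $\lambda$. So $u$ is tame. Let $t_H$ be $h(\Ad u)$ followed by the inverse of the corner isomorphism. The stated identities follow from the first paragraph.

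Suppose that $j\colon\ell^2(X)\to H$ is tame. Then $t_H\circ h(\Ad j)=\mathrm{id}$, so $t_H$ is onto. The tame isometry $(j\otimes1)u\colon H\to H\otimes\ell^2(\N)$ induces the same map as the corner inclusion, so $t_H$ is one-to-one.
\end{proof}

An integer matrix $m$ on a product $X\times Y$ of weighted sets is \emph{tame} if there are $C$ and $N$ such that
\[
m(x,y)\ne0\quad\Longrightarrow\quad|m(x,y)|+\ell(y)\le C\ell(x)^N .
\]
Tame matrices have finite rows, and they are closed under sums and products. Given a tame matrix $m\ge0$ and a space $H$ over $X$, put
\[
(mH)_y=\bigoplus\nolimits_xH_x\otimes\C^{m(x,y)},
\]
with the operator $\Delta\otimes1$. This is a space over $Y$, and $T\mapsto T\otimes1$ is a continuous homomorphism $m_H\colon\cK_X(H)\to\cK_Y(mH)$.

\begin{lemma}\label{lem-matrix}
If $m\ge0$ is tame and has a tame inverse, and if $H$ and $mH$ are full, then $h(m_H)$ is an isomorphism.
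\end{lemma}

\begin{proof}
For any tame $m\ge0$, define $[m]\colon h(s(X))\to h(s(Y))$ by $[m]=t_{m\ell^2(X)}\circ h(m_{\ell^2(X)})$. A tame isometry $H\to H'$ gives a tame isometry $mH\to mH'$ that is compatible with $m_H$ and $m_{H'}$. Apply this to the isometries from $H$ and from $\ell^2(X)$ into $\ell^2(X)\otimes\ell^2(\N)$. We find that
\begin{equation}\label{eq-matrix}
t_{mH}\circ h(m_H)=[m]\circ t_H
\end{equation}
for every $H$. Performing the construction $H\mapsto mH$ twice amounts to multiplying the two matrices, so \eqref{eq-matrix} shows that $m\mapsto[m]$ respects composition. It respects sums, because $(m+m')_H$ is the sum of two orthogonal homomorphisms, and it respects identities.

Every tame matrix is a difference of nonnegative tame matrices. So $m\mapsto[m]$ extends to an additive functor on all tame matrices. Under our hypotheses $[m]$ is therefore invertible. Now use \eqref{eq-matrix} and Lemma~\ref{lem-morita}.
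\end{proof}

\section{The Bivariant Equivalence}

\subsection{The fibers over a face}
For $I\subseteq S$, let $C_I$ be the set of $\nu\in\fa$ at which the roots in $I$ vanish and the other simple roots are positive. For $\nu\in C_I$, the objects $L_\nu$, $K_\nu$, $Q_\nu$, $W_\nu$, $\fa_\nu$ and $p_\nu$ depend only on $I$, and we shall give them the subscript $I$. The group $L_I$ is a real reductive group with maximal compact subgroup $K_I$.

At a point of $C_I$, the elements of $\cA$ take values in $A_I=E^{K_I}$. The elements of $\cB$ take values in the algebra $B_I$ of collections $T_{P,\sigma}\in\cK(H_\sigma)$, indexed by the pairs with $L\subseteq L_I$, that are $W_I$-invariant, satisfy \eqref{eq-R0}, and have $\sup\|T_{P,\sigma}\|_n<\infty$ for all $n$.

By Theorem~\ref{thm-R}(ii), we obtain the same algebra $B_I$ if we retain only the pairs with $P\subseteq Q_I$. The chamber of any such $P$ contains $C_I$. So over $C_I$ the homomorphism $\beta$ is given by a single map
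\[
\beta_I\colon A_I\longrightarrow B_I,\qquad\beta_I(T)_{P,\sigma}=T^\sigma\quad(P\subseteq Q_I).
\]

\begin{lemma}\label{lem-fiber}
The map $\beta_I$ induces an isomorphism in every homology theory.
\end{lemma}

\begin{proof}
Let $X=\widehat K_I$ and $Y=\mathcal T(L_I)$, and let $m$ be the branching matrix of $L_I$. It is tame, and by Theorem~\ref{thm-inverse} so is its inverse. Let $H_\mu=\Ind_{K_I}^K\mu$. Then $H=\bigoplus H_\mu$ embeds in $L^2(K)$, and it is a space over $X$. By the Peter--Weyl theorem, $A_I=\cK_X(H)$. Moreover $(mH)_\tau=\Ind_{K_I}^K\tau$.

For $P\subseteq Q_I$, the space $H_\sigma$ is induced from $K_I$ to $K$ from the space of the representation $\pi^I_{P,\sigma}=\Ind_{P\cap L_I}^{L_I}\sigma\otimes1$. So
\[
H_\sigma=\bigoplus\nolimits_{\tau\in Y}(mH)_\tau\otimes\Hom_{L_I}(\tau,\pi^I_{P,\sigma}),
\]
and every $\tau$ occurs for some $(P,\sigma)$. The operators $R^0_{P'|P}$ and $c(n)$ in the definition of $B_I$ are induced from the corresponding operators for $L_I$. By Theorem~\ref{thm-commuting} for $L_I$, their products span all the intertwiners among the representations $\pi^I_{P,\sigma}$. So the collections that commute with them are exactly those of the form $T_{P,\sigma}=\bigoplus_\tau T_\tau\otimes1$. The supremum seminorms of $\{T_{P,\sigma}\}$ and $\{T_\tau\}$ agree. Thus $B_I=\cK_Y(mH)$ and $\beta_I=m_H$.

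To apply Lemma~\ref{lem-matrix} it remains to check fullness. Since $(mH)_\tau$ contains $H_{\mu_\tau}$, it suffices to bound the lowest eigenvalue $\lambda$ of $\Delta$ on $H_\mu$ by a polynomial in $\ell(\mu)$. Using a fixed tubular neighborhood and cutoff function, extend the character of $\mu$ to $f\in C^\infty(K)$. Each norm $\|f\|_{C^k}$ is polynomially bounded in $\ell(\mu)$. Let $f'$ be the part of $f$ in the eigenspaces of $\Delta$ with eigenvalue at least $\lambda$. The restriction of $f-f'$ to $K_I$ is orthogonal to the character of $\mu$. So by the Sobolev inequality, for a fixed large $k$,
\[
1\le\|f'\|_\infty\le C\lambda^{-1}\|f\|_{C^k}.\qedhere
\]
\end{proof}

\subsection{Filtration by faces}
Let $\cA_k\subseteq\cA^\flat$ and $\cB_k\subseteq\cB^\flat$ be the closed ideals of elements that vanish at every $\nu$ with $\dim\fa_\nu<k$. They are the whole algebras for $k=0$, and they are zero for $k>\dim\fa$. Let $\cS(C_I)$ be the algebra of Schwartz functions on $\fa_I$ that vanish outside $C_I$.

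\begin{lemma}\label{lem-filtration}
Restriction to the faces of dimension $k$ gives extensions
\begin{gather*}
0\longrightarrow\cA_{k+1}\longrightarrow\cA_k\longrightarrow\bigoplus_{\dim\fa_I=k}\cS(C_I)\widehat\otimes A_I\longrightarrow0,\\
0\longrightarrow\cB_{k+1}\longrightarrow\cB_k\longrightarrow\bigoplus_{\dim\fa_I=k}\cS(C_I)\widehat\otimes B_I\longrightarrow0,
\end{gather*}
each of which has a continuous linear section.
\end{lemma}

\begin{proof}
Let $F$ belong to $\cA_k$ or $\cB_k$, and let $\nu$ be a boundary point of $C_I$ in $\fa_I$. Then $F$ vanishes on $\fa_\nu$, so $F\equiv_\nu F\circ p_\nu=0$. Hence $F|_{C_I}$, extended by zero, is a Schwartz function on $\fa_I$, and the restriction maps are defined and continuous. Their kernels are as stated, by equivariance.

To build the sections, fix $I$. Choose a radial $\zeta\in C_c^\infty(\fa)$ with $\zeta(0)=1$. On $p_I^{-1}(C_I)\cap\fa$, define
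\[
\chi(\nu)=\zeta(\psi(y(\nu))),\qquad y(\nu)=c\,\Bigl(1+\sum_{\gamma\in S\setminus I}\gamma(p_I\nu)^{-1}\Bigr)(\nu-p_I\nu),
\]
where $c>0$. The function $\chi$ is $W_I$-invariant, and it equals $1$ on $C_I$. Its derivatives are bounded by polynomials in $|\nu|$ and the numbers $\gamma(p_I\nu)^{-1}$.

Since $\psi$ is proper, $y$ is bounded on the support of $\chi$, with a bound that is independent of $c$. In particular $\nu-p_I\nu$ is bounded there. A positive root outside the span of $I$ is at least $\min_{\gamma\in S\setminus I}\gamma(p_I\nu)$ at the point $p_I\nu$. So if $c$ is large, then all such roots are positive on the support of $\chi$. Therefore, for $\nu$ in the support,
\begin{equation}\label{eq-support}
K_\nu\subseteq K_I\quad\text{and}\quad\fa_\nu\supseteq\fa_I,\quad\text{with }\fa_\nu=\fa_I\text{ only if }\nu\in C_I .
\end{equation}
For such $\nu$ we have $p_Ip_\nu=p_I$, $y\circ p_\nu=p_\nu\circ y$ and $y(\nu)\in\fa_\nu$. So $\chi\equiv_\nu\chi\circ p_\nu$, by \eqref{eq-flat} applied to $\psi$.

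Given $g\in\cS(C_I)\widehat\otimes A_I$, put $g'(\nu)=\chi(\nu)g(p_I\nu)$, extended by zero to $\fa$. Given $g\in\cS(C_I)\widehat\otimes B_I$, define $g'_{P,\sigma}$ on $\fa_L$ by the same formula if $L\subseteq L_I$, and put $g'_{P,\sigma}=0$ otherwise. The function $g$ vanishes to infinite order on the boundary of $C_I$, and this absorbs all powers of $\gamma(p_I\nu)^{-1}$. So in both cases $g'$ is Schwartz and depends continuously on $g$.

Moreover $g'$ is flat: on the support of $\chi$ this was checked above, and elsewhere $g'$ vanishes to infinite order. It is $W_I$-invariant. In the first case $g'(\nu)\in E^{K_\nu}$, by \eqref{eq-support}, and in the second case $g'$ satisfies \eqref{eq-R0}. So the sum
\[
\sum\nolimits_{w\in W/W_I}w\,g'
\]
lies in $\cA^\flat$ or $\cB^\flat$, respectively. By \eqref{eq-support} it lies in the $k$th ideal, it restricts to $g$ on $C_I$, and it restricts to zero on the other faces of dimension $k$.
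\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm-main}
Let $G$ be a real reductive group. The homomorphism $\alpha\colon\cS(G_0)\to\cC(G)$ induces an isomorphism in every homology theory. In particular it is invertible in $kk$.
\end{theorem}

\begin{proof}
Let $h$ be a homology theory. By Theorem~\ref{thm-gauge} and Lemma~\ref{lem-diffotopy}, it suffices to show that $h(\beta)$ is an isomorphism. The homomorphism $\beta$ maps the first extension in Lemma~\ref{lem-filtration} to the second, and on the quotients it is $\bigoplus_I\mathrm{id}\otimes\beta_I$. This induces an isomorphism, by Lemma~\ref{lem-fiber} for the theories $h(\cS(C_I)\widehat\otimes\,\cdot\,)$. The five lemma and descending induction on $k$ now show that $h(\beta)$ is an isomorphism.

For the last assertion, take $h=kk_*(D,\,\cdot\,)$. The choice $D=\cC(G)$ gives a one-sided inverse to the class of $\alpha$, and the choice $D=\cS(G_0)$ shows that it is two-sided.
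\end{proof}

\begin{corollary}\label{cor-hp}
The homomorphism $\alpha$ induces isomorphisms
\[
HP_*(\cS(G_0))\stackrel\cong\longrightarrow HP_*(\cC(G))\quad\text{and}\quad HP^*(\cC(G))\stackrel\cong\longrightarrow HP^*(\cS(G_0)).
\]
For all $\varphi\in HP^*(\cC(G))$ and all $x\in K_*(C^*(G_0))$,
\[
\langle\varphi,\CK(x)\rangle=\langle\alpha^*\varphi,x\rangle .
\]
\end{corollary}

\begin{proof}
Cuntz's Chern--Connes character from $kk$ to bivariant periodic cyclic cohomology is multiplicative and unital \cite{Cun97}, so $\alpha$ is invertible there too. The pairings are defined because each Schwartz algebra is dense and closed under holomorphic functional calculus in its $C^*$-algebra. The formula follows from Theorem~\ref{thm-ck} and the naturality of the pairing.
\end{proof}

\end{document}
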